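\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{thm}[equation]{Theorem}
\makeatletter
\let\c@subsubsection\c@equation
\makeatother
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gm}{\mathbb G_{m}}
\newcommand{\spec}[1]{\mathrm{Spec}(#1)}
\newcommand{\sphere}{\mathbf 1}
\newcommand{\hr}{\sphere_{R}}
\newcommand{\DMeff}{DM^{\mathrm{eff}}}
\newcommand{\northogonal}[1]{DM^{\perp}(#1)}
\newcommand{\tw}[1]{\langle #1\rangle}

\numberwithin{equation}{subsection}

\begin{document}

\title{Birational Covers and Numerical Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14C15, 14C25, 14F42; Secondary 18G80}

\keywords{Birational covers, Bloch-Beilinson-Murre filtration, Chow groups,
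numerical equivalence, triangulated category of motives}

\begin{abstract}
Pelaez showed that the birational tower in Voevodsky's category of motives
induces a finite filtration on the Chow groups, compatible with correspondences,
whose first step is numerical equivalence. We give a short proof of this theorem,
over any perfect field and for any coefficient ring. It consists of one exact
sequence, one truncation of a chain map, and the evaluation of a locally constant
function at closed points.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of
\cite{Pel17}. In that paper Pelaez attaches to $\hr$, the motive of a point with
coefficients in a commutative ring $R$, a tower of \emph{birational covers} in
Voevodsky's category $DM$:
\[ \cdots \rightarrow bc_{\leq -2}\hr \rightarrow bc_{\leq -1}\hr \rightarrow \hr . \]
For $X$ smooth over a perfect field, a class $\alpha\in CH^q(X)_R$ is a map
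$A=M(X)(-q)[-2q]\rightarrow \hr$, and one puts $\alpha$ in $F^n$ when it lifts to
$bc_{\leq -n}\hr$. The theorem \cite[6.1.4, 6.1.5]{Pel17} says that for projective
$X$ this filtration has four of the five properties required there of a
Bloch-Beilinson-Murre filtration: $F^0$ is the whole group, $F^1$ consists of the
numerically trivial classes, correspondences preserve $F^\bullet$, and $F^{q+1}=0$.
Finiteness and functoriality hold for the motivic cohomology of every smooth scheme
\cite[\S 5.2]{Pel17}. We prove all these statements, as well as the existence of the
tower.

The substantial point is the description of $F^1$, and our argument for it is the
following. The functor $\Omega^\infty:DM\rightarrow\DMeff$ has a right adjoint
$\rho$, and $bc_{\leq -1}\hr$ is the fibre of $\hr\rightarrow\rho\,\Omega^\infty\hr$.
So $\alpha\in F^1$ exactly when $\Omega^\infty\alpha=0$. Now $\Omega^\infty\alpha$ goes
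from a complex without cohomology in positive degrees to a complex without
cohomology in negative degrees. It therefore vanishes exactly when
$\alpha\circ\beta=0$ for all $\beta:M(U)\rightarrow A$ with $U$ smooth. But
$\alpha\circ\beta$ is a locally constant function on $U$, and its value at a closed
point is an intersection number.

The original proof constructs the covers by showing that certain orthogonal
categories are compactly generated \cite[2.1.7]{Pel17}, and then compares them with
the slice filtration \cite[\S 3.3, 5.3.2, 5.3.3]{Pel17}. Here a single exact sequence
does both. The computation of $F^1$ in \cite[5.3.6]{Pel17}, which extends one made by
Kahn and Sujatha for divisors \cite[\S 5.1]{KS}, then goes through:
\begin{enumerate}[(a)]
\item the Huber-Kahn formula for effective covers in terms of internal Hom
\cite[Prop. 1.1]{HK};
\item the homotopy $t$-structure on $\DMeff$;
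\item the calculation, on function fields, of the zeroth homology sheaf of
$\mathbf{hom}^{\mathrm{eff}}(\sphere(q)[2q],M(X))$ \cite[Thm. 2.2]{HK},
\cite[Prop. 2.3]{KS};
\item the theorem that homotopy invariant sheaves with transfers are detected on
function fields \cite[11.2]{MVW};
\item the identification of a colimit of motivic pairings, indexed by open
varieties, with the intersection product.
\end{enumerate}
None of these five steps occurs below. We look at the target of $\alpha$ at closed
points rather than at its source at generic points, so the sheaf in (c) never has to
be known. Moreover a closed point is smooth and projective, so the only pairing left
to compute is a composition of Chow motives. What we take from the theory of motives
is listed in \S\ref{ss.facts}: essentially cancellation, the comparison with Chow
groups, and duality. These foundational results do rest on Voevodsky's theory of
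homotopy invariant sheaves, but the earlier proof needs them too, directly or
through (c).

Several ideas are borrowed. The adjoint $\rho$ was pointed out by Totaro
\cite[Lem. 2.3, \S 6]{Tot}, and the triangle we form with it is the usual one of a
recollement \cite[\S 1.4]{BBD}. The resulting lifting criterion is equivalent to
\cite[5.3.2]{Pel17}; see also \cite[2.5.8]{PR}. The use of connectivity to reduce to
degree zero comes from \cite{KS} and \cite{Pel17}. Over an algebraically closed
field, evaluation at rational points appears, after steps (a) and (b), in
\cite[\S 5.1]{KS} and, for maps to an Albanese variety, in \cite[\S 4.2]{Pel26}. The
latter also deduces connectivity from duality, as we do.

In \S\ref{sec.covers} we construct the covers and prove the lifting criteria
\ref{prop.cover} and \ref{prop.lift}. In \S\ref{sec.filt} we apply them to motivic
cohomology, see \ref{thm.finite} and \ref{thm.first}. The main theorem
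\ref{thm.main} is deduced in \S\ref{sec.BBM}.

\subsection{Definitions and Notation}

Throughout, $k$ is a perfect field, $R$ is a commutative ring with $1$, and $Sm_k$ is
the category of smooth $k$-schemes of finite type. The characteristic of $k$ need not
be invertible in $R$. We put $CH^q(X)_R=CH^q(X)\otimes R$, and denote by $\pi_X$ the
projection from a product to its factor $X$. The degree of a zero-cycle on $X_K$ is
always taken over the field $K$.

The categories of motives are those of \cite[\S 1.1]{Pel17}. Thus $\DMeff$ is the
homotopy category of unbounded complexes of Nisnevich sheaves with transfers, for the
$\mathbb A^1$-localization of the injective model structure. We index complexes
cohomologically. Quasi-isomorphisms are invertible in $\DMeff$. All complexes are
cofibrant, so the morphisms into a fibrant complex $C$ are the homotopy classes of
chain maps. As the motive $M(U)$ of $U\in Sm_k$ is the sheaf with transfers
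represented by $U$, Yoneda's lemma gives
\begin{equation} \label{eq.sections}
\Hom_{\DMeff}(M(U),C[i])=H^i(C(U)) \qquad (C \text{ fibrant}).
\end{equation}
The category $DM$ is obtained by inverting the Tate twist $E\mapsto E(1)$ by means of
symmetric spectra. It comes with a functor $\Sigma^\infty:\DMeff\rightarrow DM$ and a
right adjoint $\Omega^\infty$. An unadorned $\Hom$ is taken in $DM$. We abbreviate
$E(a)[2a]$ to $E\tw{a}$, write $\hr$ for the motive given by the constant sheaf $R$,
and set
\[ H^{p,q}(X,R)=\Hom(M(X)(-q)[-p],\hr). \]

For $m\in\mathbb Z$, let $\DMeff(m)$ be the localizing subcategory of $DM$ generated
by the $M(U)(j)$ with $U\in Sm_k$ and $j\geq m$. Let $\northogonal{m}$ be the full
subcategory of those $E$ with $\Hom(A,E)=0$ for all $A\in\DMeff(m)$.

\subsection{Standard facts} \label{ss.facts}

\subsubsection{Generators and cancellation} \label{f.cancel}
The $M(U)(j)$, for $U\in Sm_k$ and $j\in\mathbb Z$, are compact generators of $DM$
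\cite[\S 11.1]{CD}. By \cite[Cor. 4.10]{Voe10}, $\Sigma^\infty$ is fully faithful. We
use it to identify $\DMeff$ with $\DMeff(0)$.

\subsubsection{Motivic cohomology} \label{f.coh}
Let $U\in Sm_k$. Then $H^{0,0}(U,R)$ is the group of locally constant functions
$U\rightarrow R$, and $H^{i,0}(U,R)=0$ for $i\neq 0$ \cite[4.2]{MVW}. For $j\geq 0$
there is a natural isomorphism $H^{2j,j}(U,R)\cong CH^j(U)_R$, and $H^{i,j}(U,R)=0$
for $i>2j$ \cite[19.1--19.3]{MVW}.

\subsubsection{Chow motives} \label{f.chow}
Integral Chow motives form a full tensor subcategory of $DM$
\cite[Prop. 2.1.4]{Voe00}, \cite[\S 6.7]{BV}; see also \cite[2.18 ff.]{Deg}. We use
this in the following form. If $X$ is smooth projective of pure dimension $d$, then
$M(X)$ has dual $M(X)\tw{-d}$, so that for $Y\in Sm_k$
\begin{equation} \label{eq.dual}
\Hom(M(Y)\tw{-a},M(X)\tw{-b}[i])\cong H^{2c+i,c}(Y\times X,\mathbb Z),
\qquad c=d+a-b.
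\end{equation}
If $Y$ is also projective, composition in $DM$ is composition of correspondences.
That is, for $\beta:M(Y)\tw{-a}\rightarrow M(X)\tw{-b}$, viewed in $CH^c(Y\times X)$,
and $\alpha\in CH^b(X)$,
\begin{equation} \label{eq.comp}
\alpha\circ\beta=\pi_{Y\ast}(\beta\cdot\pi_X^\ast\alpha).
\end{equation}
By $R$-linearity, \eqref{eq.comp} holds in $CH^a(Y)_R$ for all $\alpha\in CH^b(X)_R$.

\section{Birational Covers} \label{sec.covers}

\subsection{Construction of the tower}

By \ref{f.cancel}, the inclusion $\DMeff(m)\subseteq DM$ has the right adjoint
\[ r_m(E)=\bigl(\Omega^\infty(E(-m))\bigr)(m). \]
By adjunction, $r_m$ vanishes on $\northogonal{m}$.

\begin{prop} \label{prop.cover}
For $E\in DM$ and $m\in\mathbb Z$ there is a map $\theta:B\rightarrow E$ such that:
\begin{enumerate}
\item \label{cover.a} $B\in\northogonal{m}$;
\item \label{cover.b} $\theta_\ast:\Hom(A,B)\rightarrow\Hom(A,E)$ is bijective for
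every $A\in\northogonal{m}$;
\item \label{cover.c} for every $A\in DM$, a map $\alpha:A\rightarrow E$ factors
through $\theta$ if and only if $r_m(\alpha)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $r=r_m$. This functor preserves coproducts: each generator $G$ of $\DMeff(m)$
is compact in $DM$, so $\Hom(G[i],-)$ turns
$\bigoplus rE_\lambda\rightarrow r(\bigoplus E_\lambda)$ into a bijection. A
coproduct-preserving triangulated functor on a compactly generated category has a
right adjoint \cite[Thm. 4.1]{Nee96}. Let $\rho$ be the right adjoint of $r$, and
complete the unit to a distinguished triangle
\[ B\xrightarrow{\ \theta\ } E\longrightarrow \rho\, rE\longrightarrow B[1]. \]
Since $\Hom(A,\rho\, rE)=\Hom(rA,rE)$, for each $A$ we get a long exact sequence
\[ \cdots\rightarrow\Hom(A,B)\xrightarrow{\ \theta_\ast\ }\Hom(A,E)
\xrightarrow{\ r\ }\Hom(rA,rE)\rightarrow\Hom(A,B[1])\rightarrow\cdots \]
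Exactness at $\Hom(A,E)$ is \eqref{cover.c}. If $A\in\northogonal{m}$, then $rA=0$,
which gives \eqref{cover.b}. If $A\in\DMeff(m)$, then $A\cong rA$ and the maps
labelled $r$ are the adjunction bijections. Hence $\Hom(A,B)=0$, which gives
\eqref{cover.a}.
\end{proof}

\subsubsection{} \label{sss.tower}
Properties \eqref{cover.a} and \eqref{cover.b} say that $E\mapsto B$ is right adjoint
to the inclusion $\northogonal{m}\subseteq DM$, with counit $\theta$. Like any adjoint
of a triangulated functor, it is triangulated \cite[Lem. 5.3.6]{Nee01}. By definition
\cite[3.2.3]{Pel17}, $B$ is the \emph{birational cover} $bc_{\leq m-1}E$. Since
$\northogonal{m}\subseteq\northogonal{m+1}$, property \eqref{cover.b} provides a
unique map $bc_{\leq m-1}E\rightarrow bc_{\leq m}E$ over $E$. These maps form the
\emph{birational tower} of $E$.

\subsection{A lifting criterion}

\begin{prop} \label{prop.lift}
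Let $\alpha:A\rightarrow E$ be a map in $DM$. Suppose that
\[ \Hom(M(U),A[i])=0=\Hom(M(U),E[-i]) \qquad\text{for all } U\in Sm_k,\ i>0. \]
Then $\alpha$ lifts to $bc_{\leq -1}E$ if and only if $\alpha\circ\beta=0$ for all
$U\in Sm_k$ and all $\beta:M(U)\rightarrow A$.
\end{prop}
\begin{proof}
($\Rightarrow$): We have $\Hom(M(U),bc_{\leq -1}E)=0$ by
\ref{prop.cover}\eqref{cover.a}.

($\Leftarrow$): By \ref{prop.cover}\eqref{cover.c} we must show that
$\Omega^\infty\alpha=0$. Represent $\Omega^\infty\alpha$ by a chain map
$f:C\rightarrow D$ between fibrant complexes. By adjunction and \eqref{eq.sections},
\[ H^i(C(U))=\Hom(M(U),A[i]),\qquad H^i(D(U))=\Hom(M(U),E[i]), \]
and $f$ acts on these groups as composition with $\alpha$. So the cohomology sheaves
of $C$ vanish in positive degrees, and those of $D$ in negative degrees. Therefore the
outer arrows in
\[ \tau^{\leq 0}C\longrightarrow C\xrightarrow{\ f\ }D\longrightarrow\tau^{\geq 0}D \]
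are quasi-isomorphisms, where $\tau$ is the ordinary canonical truncation of
complexes. The composite can be nonzero only in degree $0$, where it is the map
\[ \ker(C^0\rightarrow C^1)\longrightarrow\mathrm{coker}(D^{-1}\rightarrow D^0). \]
A section of the kernel over $U$ is a cocycle, which represents some
$\beta:M(U)\rightarrow A$. As $\alpha\circ\beta=0$, its image in $D^0(U)$ is a
coboundary. The composite is thus the zero chain map, and $f=0$ in $\DMeff$.
\end{proof}

\section{The Filtration on Motivic Cohomology} \label{sec.filt}

\subsection{Finiteness and functoriality}

\begin{defi}[{\cite[5.2.1]{Pel17}}] \label{def.filt}
For $X\in Sm_k$ and $p,q,n\in\mathbb Z$, let $F^nH^{p,q}(X,R)$ be the set of maps
$M(X)(-q)[-p]\rightarrow\hr$ that lift to $bc_{\leq -n}\hr$.
\end{defi}

\begin{thm} \label{thm.finite}
For $X\in Sm_k$ and $p,q\in\mathbb Z$, this is a decreasing filtration of
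$H^{p,q}(X,R)$ by $R$-submodules, and:
\begin{enumerate}
\item \label{finite.a} composition with any map
$M(Y)(-q')[-p']\rightarrow M(X)(-q)[-p]$ in $DM$, $Y\in Sm_k$, sends
$F^nH^{p,q}(X,R)$ into $F^nH^{p',q'}(Y,R)$;
\item \label{finite.b} $F^0H^{p,q}(X,R)=H^{p,q}(X,R)$;
\item \label{finite.c} $F^{q+1}H^{p,q}(X,R)=0$.
\end{enumerate}
\end{thm}
\begin{proof}
The filtration decreases by \ref{sss.tower}. By \ref{prop.cover}\eqref{cover.c}, $F^n$
consists of the maps killed by the additive functor $r_{1-n}$. Such maps are stable
under sums and under composition on either side. This gives \eqref{finite.a} and,
since $R$ acts through endomorphisms of $\hr$, shows that $F^n$ is a submodule.

\eqref{finite.b}: For $U\in Sm_k$ we have $M(U\times\Gm)=M(U)\oplus M(U)(1)[1]$, and
$\pi_U$ induces an isomorphism on $H^{\ast,0}(-,R)$ by \ref{f.coh}. So
$\Hom(M(U)(1)[i],\hr)=0$ for all $i$. The $M(U)(1)$ generate $\DMeff(1)$, because for
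$j\geq 1$ the motive $M(U)(j)$ is a shift of a summand of
$M(U\times\Gm^{j-1})(1)$. Hence $\hr\in\northogonal{1}$, and its identity map lifts to
$bc_{\leq 0}\hr$ by \ref{prop.cover}\eqref{cover.b}.

\eqref{finite.c}: We have $M(X)(-q)[-p]\in\DMeff(-q)$, while
$bc_{\leq -q-1}\hr\in\northogonal{-q}$.
\end{proof}

\subsection{The first step of the filtration}

\begin{thm} \label{thm.first}
Let $X$ be a smooth projective $k$-scheme and $\alpha\in CH^q(X)_R$. Then
$\alpha\in F^1CH^q(X)_R$ if and only if
\begin{equation} \label{eq.num}
\deg(\alpha_L\cdot\beta)=0 \quad\text{for all finite extensions } L/k
\text{ and all } \beta\in CH_q(X_L).
\end{equation}
\end{thm}
\begin{proof}
Both conditions can be checked on each component of $X$. So we may assume that $X$ has
pure dimension $d$, and that $0\leq q\leq d$. Put $A=M(X)\tw{-q}$ and $c=d-q$. For
$U\in Sm_k$ and $i>0$, \eqref{eq.dual} and \ref{f.coh} give
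\[ \Hom(M(U),A[i])=H^{2c+i,c}(U\times X,\mathbb Z)=0,\qquad \Hom(M(U),\hr[-i])=0. \]
By \ref{prop.lift}, $\alpha\in F^1$ if and only if $\alpha\circ\beta=0$ for all
$U\in Sm_k$ and all $\beta:M(U)\rightarrow A$.

Now $\alpha\circ\beta\in H^{0,0}(U,R)$ is a locally constant function on $U$, so it is
zero if it vanishes at the closed points. A closed point is a morphism
$u:\spec{L}\rightarrow U$ with $L/k$ finite, and $\spec{L}$ is smooth because $k$ is
perfect. The value of the function at $u$ is $\alpha\circ(\beta\circ M(u))$. Hence it
is enough to test the schemes $U=\spec{L}$. These are projective, so \eqref{eq.dual}
and \eqref{eq.comp} give $\Hom(M(U),A)=CH_q(X_L)$ and
$\alpha\circ\beta=\deg(\alpha_L\cdot\beta)$.
\end{proof}

\section{The Bloch-Beilinson-Murre conditions} \label{sec.BBM}

\subsection{Numerical equivalence}

Two conventions for numerical triviality are used in \cite{Pel17}. For $R=\mathbb Q$ it
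is the usual condition \eqref{num.a} below, and for any other ring it is condition
\eqref{num.b}. The following classical lemma shows that each of them amounts to
\eqref{eq.num}.

\begin{lem} \label{lem.num}
Let $X$ be a smooth projective $k$-scheme and $\alpha\in CH^q(X)_R$. Consider the
conditions:
\begin{enumerate}
\item \label{num.a} $\deg(\alpha\cdot\beta)=0$ for all $\beta\in CH_q(X)_R$;
\item \label{num.b} $\deg(\alpha_K\cdot\beta)=0$ for all extensions $K/k$ of finite
transcendence degree and all $\beta\in CH_q(X_K)_R$.
\end{enumerate}
Then \eqref{num.b} is equivalent to \eqref{eq.num}. If $R$ is torsion free as an abelian
group, so is \eqref{num.a}.
\end{lem}
\begin{proof}
By linearity only integral classes $\beta$ matter, so
\eqref{num.b} $\Rightarrow$ \eqref{eq.num} $\Rightarrow$ \eqref{num.a}. For $L/k$ finite
and $\pi:X_L\rightarrow X$, the projection formula reads
\[ [L:k]\deg(\alpha_L\cdot\beta)=\deg(\alpha\cdot\pi_\ast\beta). \]
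This gives \eqref{num.a} $\Rightarrow$ \eqref{eq.num} when $R$ is torsion free.

Assume \eqref{eq.num}, and let $\beta\in CH_q(X_K)$. The class $\beta$ comes from a
finitely generated subextension, and intersection numbers do not change under field
extension. As $k$ is perfect, we may thus suppose that $K=k(U)$ with $U$ smooth and
connected. Extend $\beta$ to a class $\tilde\beta$ on $U\times X$ by taking closures,
and write
\[ \pi_{U\ast}(\tilde\beta\cdot\pi_X^\ast\alpha)=t\,[U]\in CH^0(U)_R,\qquad t\in R. \]
Intersection products and $\pi_{U\ast}$ commute with restriction to the fibres of
$\pi_U$ \cite[Prop. 1.7, Thm. 6.2, \S 8.3]{Ful}. At the generic point we find
$t=\deg(\alpha_K\cdot\beta)$. At a closed point $u$ we find
$t=\deg(\alpha_{k(u)}\cdot\tilde\beta_u)$, which is zero by \eqref{eq.num}.
\end{proof}

\subsection{The main theorem}

We keep the labels of \cite[6.1.1]{Pel17}. The case $R=\mathbb Q$ of the next statement
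is \cite[6.1.4]{Pel17}, and the general case is \cite[6.1.5]{Pel17}.

\begin{thm}[Pelaez] \label{thm.main}
Let $k$ be a perfect field, $R$ a commutative ring, and $X$ a smooth projective variety
of dimension $d$ over $k$. For every $q$, the filtration \ref{def.filt} on
$CH^q(X)_R=H^{2q,q}(X,R)$ has the following properties.
\begin{description}
\item[BBM1] $F^0CH^q(X)_R=CH^q(X)_R$.
\item[BBM2] $F^1CH^q(X)_R$ is the submodule of numerically trivial classes.
\item[BBM3] If $Y$ is a smooth projective variety and $\Lambda\in CH^s(X\times Y)_R$,
then for all $n$ the map $\alpha\mapsto\pi_{Y\ast}(\Lambda\cdot\pi_X^\ast\alpha)$ sends
$F^nCH^{q+d-s}(X)_R$ into $F^nCH^q(Y)_R$.
\item[BBM5] $F^{q+1}CH^q(X)_R=0$.
\end{description}
\end{thm}
\begin{proof}
Parts \eqref{finite.b} and \eqref{finite.c} of \ref{thm.finite} give {\bf BBM1} and
{\bf BBM5}, while \ref{thm.first} and \ref{lem.num} give {\bf BBM2}. For {\bf BBM3} we
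may take $\Lambda$ integral, since $F^n$ is an $R$-submodule. By \eqref{eq.dual} and
\eqref{eq.comp}, $\Lambda$ then acts as composition with a map
$M(Y)\tw{-q}\rightarrow M(X)\tw{s-d-q}$, and \ref{thm.finite}\eqref{finite.a} applies.
\end{proof}

\begin{rmk}
The remaining condition {\bf BBM4} of \cite[6.1.1]{Pel17} asks that the action of a
correspondence on the graded pieces be controlled by its action on a Weil cohomology.
It is not part of Pelaez's theorem, and we make no claim about it.
\end{rmk}

\end{document}
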